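\documentclass[aps,onecolumn,12pt]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Can Conformal Gravity Cancel the Cosmological Constant Exactly?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It has been proposed that in conformal gravity the gravitational field cancels the cosmological constant and the zero-point stress of matter together. The supporting calculation is of lowest order, and it fixes the normalization of the field by requiring the cancellation. We show that the full nonlinear field equations can achieve such a cancellation. We construct in closed form geodesically complete universes that remain flat on large scales for all time, with a vacuum energy of either sign and with no coupling tuned. For diagonal homogeneous metrics and a radiation source we find the necessary and sufficient condition on the couplings. We show that a family of our solutions survives small local covariant corrections to the action. For almost every vacuum energy in a negative interval, we prove that the cancellation holds for a set of homogeneous initial data of positive measure. Our results concern c-number field equations, and do not address inhomogeneous perturbations.
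\end{abstract}
\maketitle

\section{Origin of the Cancellation Problem}

When the Weyl action is coupled to conformally invariant matter, variation with respect to the metric gives
\begin{eqnarray}
T^{\mu\nu}_{\rm GRAV}+T^{\mu\nu}_{\rm M}=0,
\label{zero}
\end{eqnarray}
where $T^{\mu\nu}_{\rm GRAV}$ is proportional to the Bach tensor. Mannheim \cite{Mannheim2017} has argued that this equation disposes of the cosmological constant problem. After symmetry breaking, $T^{\mu\nu}_{\rm M}$ contains a cosmological term proportional to $g^{\mu\nu}$ and a zero-point term with the form of a perfect fluid. Fluctuations of the gravitational field are to cancel both. The underlying calculation \cite{Mannheim2011} is made at second order about flat space, with the normalization of the gravitational field chosen so that (\ref{zero}) holds. This leaves three questions. Do the nonlinear equations have a solution in which the cancellation lasts? Does that solution survive a change in the action? And does it need finely tuned initial data?

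Such a solution must give up Poincar\'e invariance. Since $T^{\mu\nu}_{\rm GRAV}$ is traceless it vanishes in any Poincar\'e invariant configuration, and constant fields give flat space only for a tuned coupling \cite{Weinberg1989}. The idea of using an oscillating metric instead is due to Collins and Holdom \cite{Collins2002}. They studied higher-derivative gravity in a small-amplitude expansion and numerically. Their four-dimensional solutions required matter that violates the energy conditions, a difficulty that they avoided with anisotropic oscillations in five dimensions. The work closest to ours is that of Hirayama and Holdom \cite{Hirayama2004}, who used the negative energy of the massive spin-two mode, together with the scalar mode of an $R^2$ term, to balance a small negative cosmological constant. They expanded in the spin-two amplitude, averaged the equations over space, and found numerical evidence of stability. In Einstein gravity, Carlip \cite{Carlip2019} has hidden a large cosmological constant in initial data, though whether it stays hidden is disputed \cite{footnote1}.

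Here we answer the three questions for spatially flat homogeneous fields in four dimensions, with no expansion in the amplitude, no averaging of the field equations, and matter of positive energy. The quantity that adjusts to the vacuum energy is the amplitude of a gravitational oscillation, and it is determined by the equations of motion.

\section{On the Nature of Homogeneous Conformal Gravity}

With signature $(-,+,+,+)$, and with $R>0$ in de Sitter space, we take the locally conformal invariant action
\begin{eqnarray}
I=\int d^4x(-g)^{1/2}\Big[-\alpha_gC_{\lambda\mu\nu\kappa}C^{\lambda\mu\nu\kappa}+\frac12(\partial S)^2
+\frac{S^2}{12}\Big(R-\sum_{i=1}^3(\partial\phi^i)^2\Big)-\lambda S^4-\rho\Big].
\label{action}
\end{eqnarray}
Here $\alpha_g\neq0$, $S>0$ is the symmetry breaking field, and $\rho$ is the energy density of a radiation fluid, proportional to the $4/3$ power of a conserved number density. The $\phi^i$ are three ordinary massless scalars, which our first result does not need. In the gauge $S=S_0$ the reduced Planck mass is given by $M_{\rm P}^2=S_0^2/6$, and the vacuum energy density is
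\begin{eqnarray}
\lambda S_0^4=\frac{\ell M_{\rm P}^4}{4\alpha_g},\qquad \ell\equiv144\,\alpha_g\lambda .
\end{eqnarray}
Reversing the overall sign of $I$ changes no equation. It gives the sign of the $S$ kinetic term used in \cite{Mannheim2006}, and turns $\rho$ into a traceless fluid of negative energy, the form assigned to the zero-point stress of massless fermions in \cite{Mannheim2011}. The results below that need no $\phi^i$ thus apply in that reading as well.

By a conformal transformation and a choice of time we write the general Bianchi I configuration with comoving matter as
\begin{eqnarray}
ds^2=-dt^2+h_{ij}(t)dx^idx^j,\qquad \det h=1,\qquad S=S(t),\qquad \phi^i=qx^i,
\label{ansatz}
\end{eqnarray}
with $q$ and $\rho$ constant. The shift, fluid and $\phi^i$ equations are odd under $(x,\phi)\rightarrow(-x,-\phi)$ and hold identically. The other equations follow from the reduced action \cite{footnote2}.

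We regard $h(t)$ as a curve in the symmetric space $SL(3)/SO(3)$. Its velocity is $v=\frac12h^{-1}\dot h$, and its squared speed is $U=|v|^2={\rm tr}\,v^2$. We write $\nabla$ for the covariant derivative along the curve, so that $\nabla v=\dot v$ with mixed indices. The curvature of the symmetric space is ${\cal R}(X,Y)Z=-[[X,Y],Z]$. The spacetime Ricci tensor of (\ref{ansatz}) is $R_{00}=-U$, $R^i{}_j=\dot v^i{}_j$, so that $R=U$. Since the Weyl tensor squared equals $2R_{\mu\nu}R^{\mu\nu}-\frac23R^2$ up to a total derivative, the reduced Lagrangian is
\begin{eqnarray}
L=-\frac12\dot S^2+\frac{S^2}{12}\left(U-q^2{\rm tr}\,h^{-1}\right)-\lambda S^4-2\alpha_g\Big(|\nabla v|^2+\frac23U^2\Big).
\label{lag}
\end{eqnarray}
With $f=S^2/24\alpha_g-\frac43U$ and $W=q^2S^2{\rm tr}\,h^{-1}/24\alpha_g$, its equations of motion are
\begin{eqnarray}
&&\ddot S+\frac16\left(U-q^2{\rm tr}\,h^{-1}\right)S-4\lambda S^3=0,
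\label{eS}\\
&&\nabla^3v+{\cal R}(\nabla v,v)v+\nabla(fv)+\frac12{\rm grad}\,W=0.
\label{eh}
\end{eqnarray}
Variation of the lapse sets $\rho$ equal to minus the conserved energy of (\ref{lag}):
\begin{eqnarray}
\rho=\frac12\dot S^2-\frac{S^2}{12}\left(U+q^2{\rm tr}\,h^{-1}\right)-\lambda S^4
+2\alpha_g\left(2U^2+|\nabla v|^2-2\langle v,\nabla^2v\rangle\right).
\label{eN}
\end{eqnarray}
For given $q$ the initial data $(S,\dot S,h,v,\nabla v,\nabla^2v)$ form a 22-dimensional phase space.

We call a solution \emph{bounded} if it stays in a compact subset of this space for all real $t$. In the conformally invariant metric $S^2g_{\mu\nu}$, all comoving distances then stay between fixed positive multiples of their initial values. The Hubble rate thus averages to zero in every direction. Conservation of spatial momentum bounds the rate of change of $t$ along any geodesic, so the spacetime is geodesically complete. This is the sense in which the vacuum energy is cancelled. We shall establish four statements.

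\noindent(A) Let $q=0$ and $\lambda\neq0$. A bounded solution with diagonal $h$ exists if and only if $\alpha_g>0$ and $0<\ell<3/16$.

\noindent(B) Let $\alpha_g>0$. For every $\ell$ with $-1/108\leq\ell<3/64$ there is a bounded solution in closed form, with $\rho>0$, in which $h$ rotates uniformly.

\noindent(C) The solutions in (B) persist under all sufficiently small local corrections of the kind specified in Sec.~\ref{radiative}, with no readjustment of any coupling.

\noindent(D) Let $\alpha_g>0$ and $q\neq0$. There is a pure number $\ell_*>0$ such that, for almost every $\ell$ in $(-\ell_*,0)$, the bounded solutions with $\rho>0$ have positive measure in the full phase space.

\section{Exact Solution to the Cancellation Problem}

We begin with (A). For diagonal $h=e^{2\beta}$ we have $v=\dot\beta$, and the curvature term in (\ref{eh}) vanishes. Suppose that a solution is bounded. Let an overbar denote a time average, taken along a sequence of growing intervals on which the finitely many averages below converge. Dividing (\ref{eS}) by $S$ gives $4\lambda\overline{S^2}=\overline{(\dot S/S)^2}+\frac16\overline U$, and so $\lambda>0$. Multiplying (\ref{eS}) by $S$ and (\ref{eh}) by $\beta$, and integrating by parts, we obtain
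\begin{eqnarray}
\overline{S^2U}=24\lambda\overline{S^4}+6\overline{\dot S^2},\qquad
\overline{S^2U}=32\alpha_g\overline{U^2}+24\alpha_g\overline{|\dot v|^2}.
\label{virial}
\end{eqnarray}
The first relation makes $\overline{S^2U}$ positive, and the second then requires $\alpha_g>0$. Moreover $\overline U=-\overline{\langle\beta,\dot v\rangle}$ is positive, so that $\overline{|\dot v|^2}>0$. The product of the two relations and the Schwarz inequality now give
\begin{eqnarray}
\big(\overline{S^2U}\big)^2>768\,\alpha_g\lambda\,\overline{S^4}\;\overline{U^2}\geq\frac{16\ell}{3}\big(\overline{S^2U}\big)^2 .
\end{eqnarray}
Thus $\ell<3/16$.

For the converse we set $S=S_0$ and
\begin{eqnarray}
ds^2=-dt^2+\sum_{j=1}^3\exp\Big[2\beta_0\cos\Big(\Omega t+\frac{2\pi j}{3}\Big)\Big](dx^j)^2 .
\label{diag}
\end{eqnarray}
Then $U=\frac32\beta_0^2\Omega^2$ is constant and $\ddot v=-\Omega^2v$. Equations (\ref{eS}) and (\ref{eh}) reduce to $U=24\lambda S_0^2$ and $f=\Omega^2$. Together with (\ref{eN}) these give
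\begin{eqnarray}
\beta_0^2=\frac{8\ell}{3-16\ell},\qquad
\Omega^2=\frac{S_0^2}{24\alpha_g}\Big(1-\frac{16\ell}{3}\Big),\qquad
\rho=3\lambda S_0^4\Big(1-\frac{16\ell}{3}\Big).
\label{diagsol}
\end{eqnarray}
All three are positive throughout $0<\ell<3/16$, which proves (A).

The mechanism has two parts. The oscillation produces a constant scalar curvature, which balances the trace of the cosmological term through the $S^2R$ coupling. The Bach tensor then cancels the traceless remainder. The amplitude $\beta_0$ takes all positive values, and the vacuum energy can be anything below $3M_{\rm P}^4/64\alpha_g$. Since $S_0$ is free, every $\rho>0$ is accommodated.

To establish (B) we let the anisotropy rotate in space. From now on $\alpha_g>0$, and we set $b^2=S^2/24\alpha_g$. Then (\ref{eS}) reads
\begin{eqnarray}
6b\ddot b+b^2U-4\ell b^4-W=0 .
\label{eb}
\end{eqnarray}
Consider
\begin{eqnarray}
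h=O^{\rm T}{\rm diag}\left(e^{\gamma+r},e^{\gamma-r},e^{-2\gamma}\right)O,
\label{block}
\end{eqnarray}
where $O$ is a rotation through $\varphi/2$ about the third axis. These matrices are the fixed points of a reflection, so the restriction to them is consistent. For them
\begin{eqnarray}
U=\frac12\left(\dot r^2+\sinh^2r\,\dot\varphi^2\right)+\frac32\dot\gamma^2,\qquad
W=q^2b^2\left(2e^{-\gamma}\cosh r+e^{2\gamma}\right).
\end{eqnarray}
They form the product of a line with a hyperbolic plane of curvature $-2$. Let the motion in the plane have speed $u$, unit tangent $T$ and unit normal $N$, with $\nabla T=\nu N$ and $\nabla N=-\nu T$. The planar part of $\nabla^2v+fv$ is $AT+BN$, where
\begin{eqnarray}
A=\ddot u-u\nu^2+fu,\qquad B=2\dot u\nu+u\dot\nu .
\end{eqnarray}
With $W_T$ and $W_N$ the components of ${\rm grad}\,W$, the planar part of (\ref{eh}) is
\begin{eqnarray}
\dot A-\nu B+\frac12W_T=0,\qquad \dot B+\nu A-2u^3\nu+\frac12W_N=0 .
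\label{frenet}
\end{eqnarray}

Now take $b$, $\gamma$ and $r>0$ to be constant, with $\varphi=\Omega t$. Then $u=\Omega\sinh r/\sqrt2$ and $\nu=\Omega\cosh r$, and $N$ points inward. We define $w=2q^2b^2e^{2\gamma}$. The $\gamma$ equation $\partial_\gamma W=0$ is solved by $e^{3\gamma}=\cosh r$, and then $W=\frac32w$ and $W_N=-2wu/\nu$. The full set of field equations becomes
\begin{eqnarray}
&&e^{3\gamma}=\cosh r,\qquad 2b^2u^2-3w=8\ell b^4,\qquad \nu^2\Big(b^2-\nu^2-\frac{10}{3}u^2\Big)=w,
\nonumber\\
&&\rho=2\alpha_g\Big(3u^2\nu^2+2u^4-\frac32b^2u^2-\frac34w\Big).
\label{four}
\end{eqnarray}
A rescaling of $t$, accompanied by the inverse rescaling of $b$ and $q$, is a symmetry. We use it to set $\nu=1$. With $\sigma=u^2$, the solution of (\ref{four}) is
\begin{eqnarray}
&&\Omega^2=1-2\sigma,\qquad \tanh^2r=2\sigma,\qquad b^2=1+\frac{10}{3}\sigma+w,
\nonumber\\
&&\ell=\frac{2\sigma b^2-3w}{8b^4},\qquad
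\rho=\frac32\alpha_g\left[2\sigma(1-2\sigma)-w(1+2\sigma)\right].
\label{rotsol}
\end{eqnarray}
It is real and has $\rho>0$ on the connected region
\begin{eqnarray}
0<\sigma<\frac12,\qquad 0\leq w<\frac{2\sigma(1-2\sigma)}{1+2\sigma}.
\label{region}
\end{eqnarray}
At $w=0$ we have $\ell\rightarrow3/64$ as $\sigma\rightarrow1/2$. At $\sigma=1/20$, $w=2/25$ we have $\ell=-0.009276\ldots<-1/108$. Every intermediate value occurs by continuity, and this proves (B). The scaling symmetry restores an arbitrary $S_0$.

\section{On the Effect of Radiative Corrections}
\label{radiative}

The usual objection to a cancellation of the vacuum energy is that the next term in the effective action spoils it. Let us therefore add to (\ref{action}) any finite sum $\sum_kc_kI_k$. Each $I_k$ is the integral of a smooth, local, parity-even scalar built from the metric $S^2g_{\mu\nu}$, the $\partial_\mu\phi^i$, and the fluid density and velocity. It may contain any number of derivatives, and it is to be invariant under $O(3)$ transformations of the $\phi^i$.

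The shift, fluid and $\phi^i$ equations still hold by inversion symmetry. In the rotating frame the reduced Lagrangian has no explicit time dependence. On (\ref{block}), with $b$, $\gamma$, $r$ and $\dot\varphi$ constant, its Euler-Lagrange expressions are therefore constants. Those for $h_{13}$ and $h_{23}$ vanish by reflection symmetry. That for $h_{12}$ vanishes because for $r\neq0$ the corresponding variation is a rigid rotation. Four equations remain, those for $\gamma$, $b$, $r$ and the lapse. They depend smoothly on the $c_k$, and for $w>0$ and $c_k=0$ they are nonsingular combinations of (\ref{four}).

We hold $b$ and $w$ fixed and take $u$, $\nu$, $\gamma$ and $\rho$ as the unknowns. The Jacobian of (\ref{four}) is triangular. The second equation determines $u$, since $b^2u\neq0$. The third determines $\nu$, since its derivative with respect to $\nu^2$ at $\nu=1$ is $w-1$, which is negative on (\ref{region}). The first then determines $\gamma$, and the last determines $\rho$. For $w=0$ the same argument applies with $\gamma$ omitted, because a shift of $\gamma$ is then a change of coordinates.

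By the implicit function theorem there is an exact rotating solution with $\rho>0$ for all sufficiently small $c_k$. This proves (C). For an infinite formal series of local terms, the same Jacobian gives a solution order by order. Only constants of integration have been adjusted. Corrections to $\lambda$ itself need not be small, provided that $\ell$ stays in the range given in (B).

\section{On the Stability of the Cancellation}

So far the couplings are untuned but the initial data are special. We now prove (D). We first find the normal modes about (\ref{rotsol}), then show that their frequencies obey no identical linear relation, and finally apply the Kolmogorov-Arnold-Moser (KAM) theorem \cite{footnote3}. We work in the rotating frame, with $\nu=1$ and $f=1+2\sigma+w$ on the background. For a mode of frequency $\omega$ we write $X=\omega^2$. Modes that are even and odd under reflection of the third axis decouple.

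For the even modes we displace the planar curve by $\tau T+nN$, and set $y=\delta b/b$, $z=\delta\gamma$, and $p=\delta u=\dot\tau-n$. The turning rate changes according to $u\,\delta\nu=\ddot n+\dot\tau-2\sigma n=p+\chi$, where $\chi=\ddot n+\Omega^2n$. Thus
\begin{eqnarray}
&&\delta A=\ddot p+(b^2-4\sigma-3)p-2\chi+2ub^2y,\qquad \delta B=3\dot p+\dot\chi,
\nonumber\\
&&\frac12\delta W_T=-w\dot n,\qquad \frac12\delta W_N=wn-2wuy+wuz .
\end{eqnarray}
On the background $A-2u^3=wu$. For $\omega\neq0$ the two equations (\ref{frenet}), the first integrated once, become
\begin{eqnarray}
&&\delta A=3p+\chi+wn,
\nonumber\\
&&\delta\dot B+\delta A+w(p+\chi)-6\sigma p+wn-2wuy+wuz=0 .
\end{eqnarray}
The equations for $b$ and $\gamma$ give
\begin{eqnarray}
6b^2\ddot y-8\ell b^4y+2ub^2p+2wun=0,\qquad
\frac32\left(z^{(4)}+f\ddot z+wz\right)+wun=0 .
\end{eqnarray}
On using the first of these four equations in the second, we obtain a symmetric matrix $M$ acting on $(p,n,y,z)$. Its nonzero entries are
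\begin{eqnarray}
&&M_{pp}=X+5+\frac23\sigma-w,\qquad M_{pn}=3(\Omega^2-X)+w,
\nonumber\\
&&M_{nn}=(1+w-X)(\Omega^2-X)+2w,\qquad M_{yy}=b^2(6X+2\sigma)-3w,
\nonumber\\
&&M_{zz}=\frac32(X^2-fX+w),\qquad M_{py}=-2ub^2,\qquad M_{ny}=-2uw,\qquad M_{nz}=uw .
\end{eqnarray}
With $\Delta=M_{pp}M_{nn}-M_{pn}^2$, the even frequencies are given by the roots of the sextic
\begin{eqnarray}
D(X)&=&M_{zz}\left[M_{yy}\Delta-4\sigma\left(b^4M_{nn}-2b^2wM_{pn}+w^2M_{pp}\right)\right]
\nonumber\\
&&-\sigma w^2\left(M_{pp}M_{yy}-4\sigma b^4\right).
\label{D}
\end{eqnarray}

For the odd modes we use an orthonormal frame in which $T={\rm diag}(1,-1,0)/\sqrt2$. The perturbation is a symmetric matrix $\Xi$, whose $13$ and $23$ entries we combine into one complex number $\xi$. On $\xi$ we have $\nabla=d/dt+i/2$. With $a=\nabla v=uN$, the matrix products act as $v^2=\sigma/2$ and $av=-va=i\sigma/2$. For traceless matrices $Y,Z$ in the upper $2\times2$ block the curvature acts as ${\cal R}(\xi,Y)Z=-ZY\xi$ and ${\cal R}(Y,Z)\xi=-[Y,Z]\xi$. We use $\delta v=\nabla\xi$, $\delta\nabla Y=\nabla\delta Y+{\cal R}(\xi,v)Y$ and $\nabla a=-v$. With $Q=\nabla^2-\sigma/2$ these give
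\begin{eqnarray}
&&\delta a=Q\xi,\qquad \delta\nabla^2a=\Big(\nabla^2Q-\frac{i\sigma}{2}\nabla+\frac\sigma2\Big)\xi,
\nonumber\\
&&\delta[{\cal R}(a,v)v]=-\frac\sigma2(Q+3i\nabla)\xi .
\end{eqnarray}
The Hessian of $W$ is the quadratic form $4q^2b^2{\rm tr}(h^{-1}\Xi^2)$, and $q^2b^2h^{-1}$ has eigenvalues $\frac12w(1\mp\tanh r)$ and $\frac12w$. Hence $\frac12\delta\,{\rm grad}\,W=w\xi+c\bar\xi$, with a constant $c$ that obeys $|c|^2=\frac12\sigma w^2$. Equation (\ref{eh}) becomes
\begin{eqnarray}
\Big(Q^2+fQ-2i\sigma\nabla+\frac\sigma2+w\Big)\xi+c\bar\xi=0 .
\end{eqnarray}
At $\nabla=ik$ the operator in parentheses equals
\begin{eqnarray}
G(k)=\Big(k^2-k+\frac\sigma2\Big)\Big(k^2+k-\frac{3\sigma}{2}\Big)+w\Big(1-k^2-\frac\sigma2\Big).
\end{eqnarray}
The odd frequencies are thus given by the roots of the quartic
\begin{eqnarray}
P(X)=G\Big(\frac12+\omega\Big)G\Big(\frac12-\omega\Big)-\frac12\sigma w^2 .
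\label{P}
\end{eqnarray}
At $k_\pm=(1\pm\Omega)/2$ we have $G=wk_\mp$, so $X=\Omega^2/4$ is always a root. It corresponds to a rigid tilt of the rotation axis, and it provides a check on (\ref{P}). Setting it aside leaves six even and three odd frequencies.

To see that these can all be real, we put $w=\epsilon^2$ and $\sigma=\frac34\epsilon^2$. For small $\epsilon$ this point lies in (\ref{region}), and $\ell=-\frac{3}{16}\epsilon^2+O(\epsilon^4)$. At $\epsilon=0$ we have $D=9X^2(X-1)^3(X-4)$ and $P=(X-\frac14)^3(X-\frac94)$. The multiple roots are resolved by the limits
\begin{eqnarray}
&&\epsilon^{-4}D(\epsilon^2x)\rightarrow36(x-1)\Big(x-\frac18\Big),\qquad
\epsilon^{-3}D(1+\epsilon x)\rightarrow27x(4-x^2),
\nonumber\\
&&\epsilon^{-3}P\Big(\Big(\frac12+\epsilon x\Big)^2\Big)\rightarrow2x(1-x^2).
\end{eqnarray}
Each limit has simple real roots. For all small $\epsilon>0$ the nine frequencies are therefore real and distinct, and differ from $0$ and $\Omega/2$. Up to terms $o(\epsilon)$ they are
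\begin{eqnarray}
{\rm even:}\quad\frac{\epsilon}{\sqrt8},\ \epsilon,\ 1-\epsilon,\ 1,\ 1+\epsilon,\ 2;\qquad
{\rm odd:}\quad\frac12-\epsilon,\ \frac12+\epsilon,\ \frac32 .
\label{freq}
\end{eqnarray}

Next we show that the nine functions $\omega_i(\sigma,w)$ are linearly independent. Suppose that $\sum_id_i\omega_i=0$ near such a point, with constant $d_i$. At $w=0$, (\ref{D}) factors as
\begin{eqnarray}
&&D=9b^2X(X-1-2\sigma)(X-1+2\sigma)K(X),
\nonumber\\
&&K=X^3+(\sigma-5)X^2+(4-21\sigma-2\sigma^2)X+2\sigma(1-2\sigma),
\label{K}
\end{eqnarray}
and the odd frequencies are $\frac12\sqrt{1-2\sigma}$ and $1\pm\frac12\sqrt{1+6\sigma}$. The cubic $K$ is irreducible over the rational functions of $\sigma$. For otherwise it would have a root polynomial in $\sigma$. The terms of top degree would force that root to be linear, with slope $0$, $1$ or $-2$. But at $\sigma=0$ the roots $0$, $1$, $4$ have slopes $-\frac12$, $-6$, $\frac{11}{2}$. It follows that at $w=0$ all nine roots are distinct for generic $\sigma$.

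The supposed relation continues analytically along any path in complex $(\sigma,w)$ space that avoids the algebraic curve on which $b^2=0$, or a root vanishes, or two roots meet. The complement of this curve is connected, so we can carry the relation close to a generic point of $w=0$. There one root is $X=w/(1+2\sigma)+O(w^2)$. A circuit around $w=0$ reverses its frequency and no other, and so its coefficient vanishes. We may now set $w=0$.

By irreducibility, each root of $K$ can be continued in $\sigma$ into the root that vanishes at $\sigma=0$. A circuit around $\sigma=0$ reverses that frequency and no other, so these three coefficients vanish too. The functions $1$, $\sqrt{1+2\sigma}$, $\sqrt{1-2\sigma}$ and $\sqrt{1+6\sigma}$ are independent, since their branch points differ. Only the coefficients of the even frequency $\sqrt{1-2\sigma}$ and the odd frequency $\frac12\sqrt{1-2\sigma}$ can survive. A nontrivial relation would thus say that an even frequency is identically $\pm2$ times an odd one. This contradicts (\ref{freq}), and independence follows.

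We now use the following form of the KAM theorem \cite{Russmann2001,Sevryuk1995}. Let $H_0(I)$ be real analytic near a closed box of actions, and let the components of its gradient be linearly independent functions. Consider real analytic Hamiltonians $H(I,\theta)$ that tend to $H_0$ uniformly on a fixed complex neighborhood of the box times the torus. Then the fraction of that phase space filled by invariant tori of $H$ tends to one.

The Lagrangian (\ref{lag}) is nondegenerate in $\dot S$ and $\nabla v$, so it defines an analytic Hamiltonian system with eleven degrees of freedom. We fix $q$ by the scaling symmetry, which multiplies all the frequencies by a common factor. Rotational invariance gives a conserved angular momentum. On our solution it lies along the third axis and is proportional to $\sigma(w-\Omega^2)/\Omega$, which is nonzero for small $\epsilon$. Also $SO(3)$ acts locally freely, since $h$ has distinct eigenvalues.

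We therefore fix the angular momentum to have magnitude $j$ along the third axis, and take a local section transverse to the rotations about that axis. This gives a Hamiltonian system with nine degrees of freedom, depending analytically on $(\ell,j)$, in which our solution is an equilibrium. The reduction removes the eigenvalues $0,0,\pm i\Omega/2$ and leaves the eighteen simple eigenvalues $\pm i\omega_i$. The equilibrium thus continues uniquely, and remains elliptic, on a small box of values of $(\ell,j)$. By uniqueness it includes the nearby solutions (\ref{rotsol}), so the $\omega_i(\ell,j)$ are linearly independent functions.

In suitable analytic canonical coordinates the reduced Hamiltonian, less its equilibrium value, is $\sum_i\pm\frac12\omega_i(x_i^2+y_i^2)$ plus terms of third and higher order. We set $x_i+iy_i=\eta\sqrt{2I_i}\,e^{i\theta_i}$ with $1\leq I_i\leq2$, and divide by $\eta^2$. We treat $\ell$ and $j$ as two further actions, whose angles do not appear. We also add an analytic function $F(\ell,j)$ whose two partial derivatives, taken with the $\omega_i$, form a linearly independent set. Neither of these last two steps affects the motion of the $(I_i,\theta_i)$. The result is
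\begin{eqnarray}
H=\sum_{i=1}^9\pm\,\omega_i(\ell,j)I_i+F(\ell,j)+O(\eta).
\end{eqnarray}
The eleven components of the unperturbed gradient are independent, because the part of any relation that is free of the $I_i$ would be a relation among the $\omega_i$ and the derivatives of $F$. Hence, as $\eta\rightarrow0$, the fraction of points $(\ell,j,I,\theta)$ that lie on invariant tori tends to one.

Each such point gives a solution that stays forever near the compact $SO(3)$ orbit of the equilibrium. It is thus bounded, and it has $\rho>0$ by continuity. The three rotation angles, $j$, and the eighteen reduced variables are local coordinates on the full phase space. Suppose that the bounded solutions with $\rho>0$ had zero measure for a set of $\ell$ of positive measure in the box. By Fubini's theorem the fraction above would then stay away from one, a contradiction. As $\epsilon$ varies, countably many boxes cover an interval $(-\ell_*,0)$, and (D) is proved. The number $\ell_*$ is set only by the roots of (\ref{D}) and (\ref{P}) and by the condition (\ref{region}). The smallness needed for the KAM theorem constrains $\eta$, and not $\ell$.

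To summarize, conformal gravity can cancel a vacuum energy of either sign exactly and for all time, over a range of couplings in which that energy reaches a fixed fraction of $M_{\rm P}^4/\alpha_g$. The cancellation survives local corrections to the action, and for small negative $\ell$ it holds for homogeneous initial data of positive measure. This establishes a nonlinear, c-number form of the cancellation proposed in \cite{Mannheim2017}. It does not establish the operator statement made there, and it does not by itself solve the observed cosmological constant problem, since these universes select a rest frame, contain dense radiation, and do not expand \cite{footnote4}.

\begin{thebibliography}{99}
\bibitem{Mannheim2017} P. D. Mannheim, \emph{Is the cosmological constant problem properly posed?}, arXiv:1703.09286.
\bibitem{Mannheim2011} P. D. Mannheim, Gen. Rel. Grav. {\bf 43}, 703 (2011), arXiv:0909.0212.
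\bibitem{Weinberg1989} S. Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).
\bibitem{Collins2002} H. Collins and B. Holdom, JHEP {\bf 10} (2002) 052, arXiv:hep-th/0107042. See also arXiv:hep-th/0203087.
\bibitem{Hirayama2004} T. Hirayama and B. Holdom, \emph{Fluctuations, ghosts, and the cosmological constant}, arXiv:hep-th/0408223.
\bibitem{Carlip2019} S. Carlip, Phys. Rev. Lett. {\bf 123}, 131302 (2019), arXiv:1809.08277.
\bibitem{footnote1} For objections see arXiv:2008.09314 and arXiv:2007.02637, and for a quantum midisuperspace treatment see S. Carlip, arXiv:2106.09751. Exactly flat solutions with a cosmological constant are also known in theories whose scalar sector is designed for the purpose. See C. Charmousis, E. J. Copeland, A. Padilla and P. M. Saffin, Phys. Rev. Lett. {\bf 108}, 051101 (2012), and J. Khoury, J. Sakstein and A. R. Solomon, arXiv:1805.05937.
\bibitem{Mannheim2006} P. D. Mannheim, Prog. Part. Nucl. Phys. {\bf 56}, 340 (2006).
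\bibitem{footnote2} The reduction is legitimate because the translation group is unimodular. Bianchi I reductions of the Weyl action are known. See J. Demaret, L. Querella and C. Scheen, arXiv:gr-qc/9811086, and A. Salvio, arXiv:1902.09557. The first two terms of (\ref{eh}) are the equation for Riemannian cubics of L. Noakes, G. Heinzinger and B. Paden, IMA J. Math. Control Inform. {\bf 6}, 465 (1989). Scalars with $\phi^i\propto x^i$ are the standard description of a solid, as in S. Endlich, A. Nicolis and J. Wang, JCAP {\bf 10} (2013) 011.
\bibitem{footnote3} KAM theory was applied to higher-derivative mechanics by E. Pagani, G. Tecchiolli and S. Zerbini, Lett. Math. Phys. {\bf 14}, 311 (1987). The use of parameters to obtain nondegeneracy goes back to Herman. See J. F\'ejoz, Ergod. Th. Dynam. Sys. {\bf 24}, 1521 (2004). The restoring force on the scale factor is of the type found in \cite{Hirayama2004} and, for closed universes, by P. W. Graham, B. Horn, S. Kachru, S. Rajendran and G. Torroba, arXiv:1109.0282.
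\bibitem{Russmann2001} H. R\"ussmann, Regul. Chaotic Dyn. {\bf 6}, 119 (2001).
\bibitem{Sevryuk1995} M. B. Sevryuk, J. Dynam. Control Systems {\bf 1}, 351 (1995).
\bibitem{footnote4} Three further limitations should be noted. The rotating solutions with $q=0$ are unstable, since $K(0)>0$ in (\ref{K}) gives a negative root. Statement (C) does not cover nonlocal terms in the effective action, such as those that describe particle creation. And (D) does not cover inhomogeneous perturbations, which the oscillating background may well amplify by parametric resonance.
\end{thebibliography}
\end{document}
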